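\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\sect}[2]{\bigskip\noindent{\bf \S #1. #2.}}

\begin{document}

\title[Biaccessibility via the Schwarz Lemma]
{Biaccessibility in Siegel and Cremer Quadratic Julia Sets via the
Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zakeri and Schleicher--Zakeri on
quadratic polynomials with an irrationally indifferent fixed point $\alpha$:
\begin{enumerate}
\item[$\bullet$]
If $\alpha$ is a Siegel point, all biaccessible points of the Julia set are
iterated preimages of the critical point.
\item[$\bullet$]
If $\alpha$ is a Cremer point, they are all iterated preimages of $\alpha$.
\end{enumerate}
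Hedgehogs and analytic circle diffeomorphisms are replaced by a pigeonhole
argument and one application of the Schwarz Lemma. As in the earlier proofs,
the critical point itself is ruled out in the Cremer case by Kiwi's argument
from Yoccoz's small cycles.
\end{abstract}

\maketitle

\sect{1}{Introduction}
Consider a quadratic polynomial
$$f(z)=z^2+c,$$
with critical point $0$ and critical value $c$. A fixed point $\alpha$ of $f$
is {\it irrationally indifferent} if $f'(\alpha)=e^{2\pi i\theta}$ with
$\theta$ real and irrational. It is then a {\it Siegel} point if $f$ is
conformally conjugate to a rotation near $\alpha$, and a {\it Cremer} point
otherwise. Write $K$ for the set of points with bounded orbit and
$J=\partial K$ for the Julia set. A Siegel point lies in the interior of $K$,
and a Cremer point lies in $J$. In both cases $c\in K$ and $K$ is connected,
as happens whenever $f$ has a nonrepelling fixed point. For these and other
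standard facts we refer to \cite{Milnor}.

Which points of $J$ can be reached along two different external rays? The
answer, Theorem~\ref{main} below, was found by Schleicher and Zakeri
\cite{SZ} in the Cremer case and by Zakeri \cite{Zakeri} in both cases. Their
proofs rest on P\'erez-Marco's theory \cite{PM}. One constructs an invariant
continuum around $\alpha$, called a hedgehog, associates to it an analytic
circle diffeomorphism with rotation number $\theta$, and uses this
diffeomorphism to locate the cut points of the hedgehog. The Siegel case
requires a further study of the boundary of the Siegel disk. Imada
\cite{Imada} extended these results to $z^d+c$ and other families. Blokh and
Oversteegen \cite{BO} used laminations and a fixed point theorem for plane
continua to obtain a related result for a class of Cremer polynomials of
arbitrary degree.

The proof given here rests on the following observation
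(Lemma~\ref{key}): {\it a fixed point which is separated from the critical
value by two rays landing together must be repelling.} Indeed, finitely many
preimages of the two rays cut out a domain which a branch of $f^{-1}$ maps
strictly into itself. The argument does not depend on linearizability, nor on
whether the landing point is periodic. It shows that the orbit of a
biaccessible point contains $0$ or $\alpha$, using only external rays, plane
topology and the Schwarz Lemma. This settles the Siegel case.

In the Cremer case one must also know that no ray lands at $0$. This is a
theorem of Kiwi \cite{Kiwi}, which is quoted in both \cite{SZ} and
\cite{Zakeri}. We include its short derivation from Yoccoz's theorem on small
cycles. We do not reprove Yoccoz's theorem, and we use it nowhere else.

\sect{2}{Accessibility}
From now on $K$ is assumed connected. The B\"ottcher coordinate $\varphi$ maps
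$\C\setminus K$ conformally onto $\{|w|>1\}$ and satisfies
$\varphi\circ f=\varphi^2$. Thus $\C\setminus K$ is the disjoint union of the
{\it external rays}
$$R_t=\varphi^{-1}\{re^{2\pi it}:r>1\},\qquad t\in\T=\mathbb R/\mathbb Z,$$
and we have
$$f(R_t)=R_{2t},\qquad -R_t=R_{t+1/2}.$$
The ray $R_t$ {\it lands} at $p\in J$ if $\varphi^{-1}(re^{2\pi it})\to p$ as
$r\to1$. A point of $J$ is {\it biaccessible} if two or more rays land there.

When distinct rays $R_s$ and $R_t$ land at $p$, we call the curve
$$P=R_s\cup\{p\}\cup R_t$$
a {\it ray pair} with {\it root} $p$. Note that $P\cap K=\{p\}$. Since
$P\cup\{\infty\}$ is a Jordan curve, $\C\setminus P$ has two components, the
{\it sides} of $P$, and each has boundary $P$. The rays in one side $U$ are
exactly those whose angles lie in one of the two open arcs of
$\T\setminus\{s,t\}$, and all other rays are disjoint from $U$. The length
$a(U)\in(0,1)$ of this arc is the {\it angle} of $U$. We say that $P$
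{\it separates} two points if they lie in different sides.

If $p\neq0$, then $f(P)$ is again a ray pair. For $f(R_s)=f(R_t)$ would mean
$R_t=-R_s$, and hence $p=-p$.

\sect{3}{Basic results}
This section is needed only to exclude the critical point in the Cremer case.
We quote three facts.

\begin{thm}\label{known}
Let $f$ be a quadratic polynomial with connected Julia set.
\begin{enumerate}
\item[(a)]
If $f$ has a Cremer fixed point, then every neighborhood of this point
contains infinitely many entire periodic orbits
{\rm (Yoccoz \cite{Yoccoz}; see also \cite[\S11]{Milnor})}.
\item[(b)]
All but finitely many periodic orbits of $f$ are repelling
{\rm (Fatou; see \cite[\S13]{Milnor})}.
\item[(c)]
At each repelling periodic point there lands a periodic ray
{\rm (see \cite[\S18]{Milnor})}.
\end{enumerate}
\end{thm}

The next statement and its proof are Kiwi's \cite{Kiwi}, specialized to
degree two.

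\begin{prop}\label{kiwi}
If $f$ has a Cremer fixed point $\alpha$, then no ray lands at $0$.
\end{prop}

\begin{proof}
If $R_t$ lands at $0$, so does $R_{t+1/2}$. These two rays form a ray pair,
which misses $\alpha$ because $f'(\alpha)\ne0$. By Theorem~\ref{known}, the
side containing $\alpha$ contains infinitely many repelling cycles, and
therefore infinitely many cycles of rays. So an open semicircle in $\T$
contains infinitely many cycles of the doubling map. On an open semicircle,
doubling is injective and preserves cyclic order. It therefore acts on the
union of any two of these cycles, listed in cyclic order, as a shift
$x_i\mapsto x_{i+k}$, and so the two cycles have the same period. But only
finitely many angles have a given period.
\end{proof}

\sect{4}{Wakes}
Fix a fixed point $\alpha$ of $f$. Following \cite{Zakeri}, if a ray pair does
not pass through $\alpha$, we call the side which does not contain $\alpha$
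its {\it wake}. We need two elementary lemmas. The first describes how a side
pulls back.

\begin{lem}\label{pull}
Let $P$ be a ray pair and $U$ a side of $P$ with $c\notin\overline U$. Then
$f^{-1}$ has two univalent branches $g$ and $-g$ on a neighborhood of
$\overline U$, with disjoint images. For either choice of the branch $g$, the
set $g(P)$ is a ray pair and $g(U)$ is a side of it, with
$$a(g(U))=a(U)/2<1/2.$$
\end{lem}

\begin{proof}
Slit the plane along an arc which joins $c$ to $\infty$ in the other side of
$P$. On the slit plane, the two branches of $\sqrt{w-c}$ are univalent and
have disjoint images. They send rays to rays, so $g(P)$ is a ray pair. Since
$g(w)\to\infty$ as $w\to\infty$, the set $g(\overline U)$ is closed in $\C$.
Hence the connected set $g(U)$ is both open and closed in $\C\setminus g(P)$,
so it is a side of $g(P)$. Finally, doubling maps the arc of angles of $g(U)$
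bijectively onto that of $U$.
\end{proof}

The second is a variant of the classical fact that a compact subset of $\T$
which doubling maps homeomorphically onto itself is finite (compare
\cite[\S18]{Milnor}).

\begin{lem}\label{arc}
If all the angles $t_n=2^nt$, $n\geq0$, lie in an arc $I\subset\T$ of length
$\ell<1/2$, then $t_q=t_0$ for some $q\geq1$.
\end{lem}

\begin{proof}
Let $\rho$ be the distance on $\T$ and put $\delta=1-2\ell>0$. If $x,y\in I$
and $u=\rho(x,y)$, then $\rho(2x,2y)=\min(2u,1-2u)$ and $1-2u\geq\delta$.
Hence
\begin{equation}\label{halve}
\rho(2x,2y)<\delta\quad\Longrightarrow\quad\rho(x,y)=\tfrac12\,\rho(2x,2y).
\end{equation}
Fix an integer $M>1/\delta$. Among any $M$ consecutive terms of the sequence
$(t_n)$, two are less than $\delta$ apart. So there is a $q$ with
$1\leq q<M$ such that $\rho(t_n,t_{n+q})<\delta$ for infinitely many $n$. For
each such $n$, applying (\ref{halve}) $n$ times gives
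$\rho(t_0,t_q)<2^{-n}\delta$. Thus $t_q=t_0$.
\end{proof}

\sect{5}{The main theorem}
We can now prove the result of \cite{SZ} and \cite{Zakeri}.

\begin{thm}\label{main}
Suppose that $f(z)=z^2+c$ has an irrationally indifferent fixed point
$\alpha$, and that $z\in J$ is biaccessible.
\begin{enumerate}
\item[$\bullet$]
If $\alpha$ is a Siegel point, then $f^{\circ n}(z)=0$ for some $n\geq0$.
\item[$\bullet$]
If $\alpha$ is a Cremer point, then $f^{\circ n}(z)=\alpha$ for some
$n\geq0$.
\end{enumerate}
\end{thm}

The following lemma takes the place of the hedgehog construction.

\begin{lem}\label{key}
If a ray pair $P$ separates a fixed point $\alpha$ from the critical value
$c$, then $|f'(\alpha)|>1$.
\end{lem}

\begin{proof}
Let $U$ be the side of $P$ containing $\alpha$, let $g$ be the branch of
$f^{-1}$ from Lemma~\ref{pull} which fixes $\alpha$, and put $U'=g(U)$. Then
$U'$ is the component of $f^{-1}(U)$ containing $\alpha$, and it is a side of
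a ray pair, with $a(U')<1/2$.

\smallskip
{\it Step 1. For each of the two rays $R\subset P$, there is an $n\geq0$ with
$f^{\circ n}(R)\cap U'=\emptyset$.} Otherwise the whole orbit of $R$ lies in
$U'$. By Lemma~\ref{arc}, $R=f^{\circ q}(R)$ for some $q\geq1$. Then
$R\subset f(U')=U$, which is absurd since $R\subset\partial U$.

\smallskip
Choose such an $n$ for each of the two rays, and let $N$ be the larger one.
Let $V$ be the component containing $\alpha$ of the open set
$$\Omega=\{w:\ f^{\circ n}(w)\in U\ \text{ for }\ 0\leq n\leq N\}.$$

{\it Step 2. $g(V)\subset V$.} For $0\leq n\leq N$, the set
$f^{\circ n}(g(V))$ is connected, contains $\alpha$, and is mapped by $f$ onto
$f^{\circ n}(V)\subset U$. It is therefore contained in $U'$. By the choice of
$N$, it follows that $g(V)$ meets neither ray of $P$. Being open, $g(V)$ cannot
contain the root of $P$ either. So $g(V)$ is a connected set which contains
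$\alpha$ and misses $P$, whence $g(V)\subset U$. Together with
$f(g(V))=V\subset\Omega$, this gives $g(V)\subset\Omega$, and so
$g(V)\subset V$.

\smallskip
{\it Step 3. $g(V)\neq V$.} Otherwise $f(V)=V$, so no orbit starting in $V$
ever meets $P$. The iterated preimages of any ray are dense in $\C\setminus K$
and $V$ is open, so $V\subset K$. Each point of $\partial V$ then belongs to
$K$ and is mapped to $\partial U=P$ by some $f^{\circ n}$ with $0\leq n\leq N$.
Since $P\cap K$ is a single point, $\partial V$ is finite. This is impossible
for a nonempty bounded open set.

\smallskip
The domain $V\subset U$ is hyperbolic. By the Schwarz--Pick Lemma
\cite[\S2]{Milnor}, a holomorphic self-map of $V$ is either a covering map,
and hence onto, or strictly contracts the hyperbolic metric at every point.
By Steps 2 and 3 the second alternative holds for $g$. Thus
$|g'(\alpha)|<1$, that is, $|f'(\alpha)|>1$.
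\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that the orbit $z_n=f^{\circ n}(z)$ contains $0$ or $\alpha$.
Suppose not, and let $P_0$ be a ray pair with root $z$. Then each
$P_n=f^{\circ n}(P_0)$ is a ray pair with root $z_n\neq\alpha$. Let $W_n$ be
its wake.

Since $0$ is the only preimage of $c$, we have $z_{n+1}\neq c$, so
$c\notin P_{n+1}$. By Lemma~\ref{key}, $P_{n+1}$ does not separate $\alpha$
from $c$. Hence $c\notin\overline{W_{n+1}}$, and Lemma~\ref{pull} applies to
$W_{n+1}$. The preimage of $P_{n+1}$ consists of two disjoint ray pairs, one
of which is $P_n$. Take the branch $g$ with $g(P_{n+1})=P_n$. Then
$g(W_{n+1})$ is a side of $P_n$, and it does not contain $\alpha$ because
$f(\alpha)=\alpha\notin W_{n+1}$. So it equals $W_n$, and
$$a(W_{n+1})=2\,a(W_n)\qquad\text{for all } n\geq0.$$
This is impossible, since all these angles lie in $(0,1)$.

Thus some $z_n$ equals $0$ or $\alpha$. This point belongs to $J$ and is the
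landing point of a ray. In the Siegel case $\alpha\notin J$, so $z_n=0$. In
the Cremer case $z_n\neq0$ by Proposition~\ref{kiwi}, so $z_n=\alpha$.
\end{proof}

The Brolin measure, which is the harmonic measure of $J$ seen from infinity,
has no atoms. So we recover the following consequence from \cite{Zakeri}.

\begin{cor}
If $f$ has a Siegel or Cremer fixed point, the biaccessible points of $J$ form
an at most countable set, which has Brolin measure zero.
\end{cor}

\noindent
{\bf Remark.} Apart from its last paragraph, the proof of Theorem~\ref{main}
uses nothing about the multiplier except that $|f'(\alpha)|\leq1$. Whenever
$z^2+c$ has a nonrepelling fixed point $\alpha$, therefore, the orbit of every
biaccessible point contains $0$ or $\alpha$.

\bigskip\noindent
{\bf Acknowledgements.} Theorem~\ref{main} is due to Schleicher and Zakeri,
and so is the plan of reducing it to a ray pair which separates $\alpha$ from
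the critical orbit. The doubling of wake angles comes from \cite{Zakeri},
where the use of wakes is credited to Milnor. Applying the Schwarz Lemma to a
region bounded by rays is a familiar device. The closest instance known to us
is in \cite[\S3]{Kiwi}, where the region is cut out by a finite invariant
family of periodic rays. What is added here is Lemma~\ref{key}, in which
Steps 1 and 2 produce a suitable region from an arbitrary ray pair, whose
forward orbit may be infinite.

\end{document}
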